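# Dynamical tunneling across several resonances: superexchange and complex tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vibrational superexchange is known to agree with the WKB approximation when a single resonance drives dynamical tunneling. We prove the equivalence for a class of nonintegrable systems with any number of modes. The sum over minimal chains is governed by a unique complex orbit, which gives both the exponent and the prefactor. For two modes coupled by two resonances we also determine the exact splitting. In an explicit open sector of doublets, and for most detunings, it obeys Wilkinson's formula for tunneling between tori, with relative error tending to zero. The coupling may be any positive power of $\hbar$, so that many orders of induced resonances are resolved. The minimal chains alone give the exact splitting asymptotically when that power exceeds one half.

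## I. Introduction

Vibrational energy placed in one bond of a molecule can leave it even when classical mechanics forbids the transfer. In symmetric molecules this dynamical tunneling splits the local mode doublets [2,3]. Two descriptions of it have long coexisted. One locates a barrier in phase space, created by a nonlinear resonance [4]. The other connects the two states by chains of virtual states, a process called vibrational superexchange [5].

For one resonance the two descriptions agree, as Stuchebrukhov and Marcus showed [5]. The corresponding rigorous result is the asymptotics of the Mathieu gaps [6]. Keshavamurthy [1] studied several resonances at once. He identified the induced resonances that mediate tunneling and found numerically that the minimal chains are often very accurate. His estimate for crossing several islands treats them as independent pendulums, following the theory of resonance-assisted tunneling [7]. He stated as an open problem the equivalence of superexchange and WKB beyond the integrable case.

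The natural candidate for a nonintegrable WKB formula is due to Wilkinson [8]. It assumes that the complex continuations of the two tori intersect, and it predicts a prefactor $\hbar^{3/2}$. The assumption is delicate, because complexified tori generally have natural boundaries [9]. Later work has therefore relied on integrable approximations, numerical comparison or complex paths in the time domain; see Ref. [10] and the recent review [11]. On the rigorous side, there are splitting formulas for potential double wells, including tori near the bottom of the wells [12]. There are also quasimodes on KAM tori [13] and stability theorems for high eigenvalues on a flat torus [14]. We know of no proof of an asymptotic formula for dynamical tunneling between excited tori of a nonintegrable multiresonant Hamiltonian.

This work gives such a proof. Section II introduces the model. Section III evaluates the superexchange sum in any dimension, using a one-sided Hamiltonian of the kind introduced by Greene and Percival [9]. Section IV treats the exact splitting. There we exclude accidental degeneracies by comparing level velocities, as Gomes and Hassell do [13], and we control resonance zones by local resolvents, as in localization theory [15]. Section V summarizes the results and their limits.

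## II. Model Hamiltonian

At fixed polyad, the two 2:1 stretch–bend resonances of an ABA molecule form a system with two degrees of freedom [1]. We freeze the resonant amplitudes, as in the resonance center approximation, and let the actions range over the plane:

$$H=\Omega(J_1+J_2)-\tfrac a2(J_1^2+J_2^2)+cJ_1J_2-2\epsilon(\cos\theta_1+\cos\theta_2),\qquad a>|c|. \tag{1}$$

In the notation of Ref. [1], $a=-2\alpha_{ss}$ and $c=\alpha_{12}$. For $c\neq0$ the two resonance vectors are not orthogonal in the kinetic metric, so there is no additional integral polynomial in the momenta [16]. We quantize with $J=\hbar n$, $n\in\mathbb Z^2$.

Consider the doublet $(n_1,n_2)$, $(n_2,n_1)$, with $r=n_1-n_2>0$ and $\rho=\hbar r$. Label the state $(n_1-m_1,n_2+m_2)$ by $m$, and put

$$x=\hbar m,\qquad t=x_1+x_2,\qquad u=x_1-x_2,\qquad \ell=m_1+m_2 .$$

We use the $\ell^1$ norm $|m|$ throughout. After subtracting a constant,

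$$(\hat H\psi)(m)=D(\hbar m)\psi(m)-\epsilon\sum_{j,\pm}\psi(m\pm e_j),\qquad D=\tfrac{a+c}4\,t(2\rho-t)+Fu-\tfrac{a-c}4\,u^2 . \tag{2}$$

Here $F=\frac12(a-c)\hbar(n_1+n_2)-\Omega$ is the detuning. The Hessian of $D$ is $-A$, where $A_{11}=A_{22}=a$ and $A_{12}=A_{21}=c$. Its gradient at the origin is $\lambda$, with $\lambda_{1,2}=\frac12(a+c)\rho\pm F$.

The doublet sits at $0$ and $\mathbf r=(r,r)$. Exchange of the two bonds is the reflection $m\mapsto(r-m_2,r-m_1)$, which fixes the line $\ell=r$. The minimal chains fill the square $[0,\rho]^2$. The function $D$ is positive on this square, apart from the two end points, exactly when

$$|F|<c\rho/2 . \tag{3}$$

We call (3) the *direct sector*. In it, both primary resonances and the induced 1:1 resonance lie between the two tori. This is the type of configuration for which Ref. [1] uses a sequence of pendulums.

## III. Dynamical tunneling: quantum viewpoint

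The lowest order splitting is $2\epsilon^{2r}\mathcal M$. Here $\mathcal M$ is the sum, over monotone chains joining the two states, of the product of $1/D$ over the intermediate sites. Matrix elements that depend only on the mode being changed, such as $\sqrt{n_j}$, multiply all chains by a common factor.

We evaluate $\mathcal M$ for $N$ modes. In the variables $p_j=\epsilon e^{i\theta_j}$, with the sign of each angle adapted to $x_j$, keeping only forward steps gives the imaginary time flow

$$\dot x_j=p_j,\qquad \dot p_j=p_j\,\partial_jD,\qquad \sum_jp_j=D(x). \tag{4}$$

Write a variation of an orbit as $\delta x_j=p_j\xi_j$. Then $\delta\log p_j=\dot\xi_j+\xi_j\partial_jD$. Differentiating once more gives

$$\frac{d}{d\tau}\big(p_j\dot\xi_j\big)=\sum_{k\ne j}c_{jk}\,p_jp_k(\xi_j-\xi_k),\qquad c_{jk}=-\partial_j\partial_kD. \tag{5}$$

**Theorem 1.** *Let $D$ be smooth on the box $\prod_{j=1}^N[0,\rho_j]$, where $\rho_j/\hbar\in\mathbb N$. Suppose that $D$ vanishes at $0$ and $\boldsymbol\rho$ and is positive elsewhere. Suppose also that $\lambda_j=\partial_jD(0)$, $\tilde\lambda_j=-\partial_jD(\boldsymbol\rho)$ and $c_{jk}$ $(j\ne k)$ are positive. Then (4) has exactly one orbit from $(0,0)$ to $(\boldsymbol\rho,0)$ with all $p_j>0$, and*

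$$\mathcal M=\Big(\frac{\hbar}{2\pi}\Big)^{\frac{N+1}2}\Big(\frac{\prod_j\lambda_j\tilde\lambda_j}{\kappa}\Big)^{1/2}e^{-S/\hbar}\,\big(1+O(\hbar)\big),\qquad S=\int\sum_j\log p_j\,dx_j . \tag{6}$$

*Here $\kappa>0$ is the common value of the cofactors of the matrix $\mathsf K$ that maps the limit $\xi(-\infty)$ of a solution of (5) to $(p_j\dot\xi_j)(+\infty)$. The error is uniform over compact families.*

In the direct sector the theorem applies to (2), with $\tilde\lambda=(\lambda_2,\lambda_1)$.

### A. Absence of caustics

Let $X$ be a compact convex subset of the closed positive orthant that contains, with each $x$, all $0\le x'\le x$. Assume that $D\ge|x|/C$ and $c_{jk}\ge0$ on $X$. We show that the unstable manifold of the origin is a smooth graph over $X$.

Each subspace $x_j=p_j=0$ is invariant. Hence near the origin the manifold has the form $p_j=P_j(x)=x_j\Lambda_j(x)$, with $\Lambda_j(0)=\lambda_j$. As $\tau\to-\infty$, $x$ decays exponentially. The linearization of $d\log x_j/d\tau=\Lambda_j(x)$ then shows that tangent variations correspond bijectively to limits $\xi(-\infty)$, and that $\dot\xi$ decays exponentially. Multiplying (5) by $\xi_j$ and integrating gives

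$$\sum_jp_j\xi_j\dot\xi_j\Big|_\tau=\int_{-\infty}^{\tau}\Big[\sum_jp_j\dot\xi_j^2+\sum_{j<k}c_{jk}p_jp_k(\xi_j-\xi_k)^2\Big]d\tau'. \tag{7}$$

So $\delta x(\tau)=0$ forces $\xi\equiv0$.

On a face $p_j\equiv0$, the transverse variation $\delta p_j$ keeps its sign. Thus $\delta x_j=\int\delta p_j\,d\tau$ vanishes only if $\delta p_j\equiv0$, and (7) applies within the face. The projection onto $x$ is therefore a local diffeomorphism everywhere over $X$.

Since $d|x|/d\tau=D\ge|x|/C$, all points of the manifold over $X$ flow back to a given neighborhood of the origin in bounded time. They form a compact set, so the projection is a covering of $X$. It has one sheet over the origin, and hence one sheet everywhere.

The smooth form $\sum dx_j\wedge d\log\Lambda_j$ is invariant under the flow. The backward flow contracts it to zero, so it vanishes. Thus $\Lambda_j=e^{-\partial_jg}$ for a smooth $g$ with $g(0)=0$.

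### B. Summing the chains

Let $f$ vanish outside the orthant and satisfy $f(0)=1$ and $Df(m)=\sum_jf(m-e_j)$ for $m\neq0$. Define the smooth amplitude $v$ by integrating

$$P\cdot\nabla\log v=\tfrac12\sum_j P_j\partial_j^2g,\qquad v(0)=1,$$

along the backward flow. Then, uniformly on $X$ and including its faces,

$$f(m)=\frac{v(x)\,e^{g(x)/\hbar}}{\hbar^{|m|}\prod_j m_j!}\,\big(1+O(\hbar)\big). \tag{8}$$

To see this, note that for the leading expression the ratio of the values at $m-e_j$ and $m$ is

$$P_j\big[1+\hbar(\tfrac12\partial_j^2g-\partial_j\log v)+O(\hbar^2)\big].$$

These ratios sum to $D(1+O(\hbar^2))$. The recursion has positive terms and $O(1/\hbar)$ steps, so (8) follows by induction.

In particular $f(m-e_j)/f(m)=P_j(1+O(\hbar))$. Away from the faces, Stirling's formula gives

$$f\sim\Big(\frac\hbar{2\pi}\Big)^{N/2}\frac{v\,e^{-W/\hbar}}{\prod_j x_j^{1/2}},\qquad W=\sum_j(x_j\log x_j-x_j)-g,\qquad \partial_jW=\log P_j . \tag{9}$$

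On the faces this holds up to powers of $\hbar$.

Define $\tilde f,\tilde P,\tilde W$ in the same way from the opposite corner, so that $\partial_j\tilde W=-\log\tilde P_j$. Every chain crosses a middle section $|m|=\text{const}$ once. Hence

$$\mathcal M=\sum_{\rm section}fD\tilde f . \tag{10}$$

The phase of this sum is $\Phi=W+\tilde W$. Because $\sum P_j=\sum\tilde P_j$, its critical points on the section are the points where $P=\tilde P$. These are the connecting orbits, and $\Phi=S$ along such an orbit.

Let $\xi$ and $\tilde\xi$ be variations tangent to the two manifolds. The formula for $\delta\log p_j$ gives

$$\Phi''(\delta x,\delta\tilde x)=\sum_jp_j\big(\tilde\xi_j\dot\xi_j-\xi_j\dot{\tilde\xi}_j\big)=\tilde\xi(+\infty)\cdot\mathsf K\,\xi(-\infty). \tag{11}$$

The last equality holds because the middle expression is conserved by (5).

Take $\delta x=\delta\tilde x$ and use (7) on both half orbits. The result is nonnegative, and it vanishes only if $\delta x$ is parallel to $p$. Every critical point on the section is therefore a nondegenerate minimum.

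The vector field $\tilde P-P$ is tangent to the section and points inward on its boundary. It decreases $\Phi$ except at the critical points. The basins of the minima are thus disjoint open sets covering a connected set, so there is exactly one minimum.

It remains to find the prefactor. Let $\Xi=\partial\,\delta x/\partial\xi(-\infty)$, and define $\tilde\Xi$ similarly. Liouville's formula and the equation for $v$ give

$$v^2\big/\textstyle\prod_j x_j=\prod_j\lambda_j\big/\det\Xi .$$

Let $\det'\Phi''$ be the determinant on the section in the coordinates $x_1,\dots,x_{N-1}$. Since $\Phi''p=0$, the adjugate of $\Phi''$ is $pp^T\det'\Phi''/D^2$. By (11), $\mathsf K=\tilde\Xi^T\Phi''\Xi$. Both $\Xi$ and $\tilde\Xi$ map $(1,\dots,1)$ to $p$. Every cofactor of $\mathsf K$ therefore equals

$$\kappa=\det\Xi\,\det\tilde\Xi\;{\det}'\Phi''/D^2 .$$

Laplace's method applied to (10) now gives (6). ∎

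### C. An explicit case

For (2) with $F=0$ the orbit is $x_1=x_2=\rho y$, $p_j=\lambda_1\rho\,y(1-y)$. By (5), the difference $\eta=\xi_1-\xi_2$ obeys

$$y(1-y)\eta''+2(1-2y)\eta'-\frac{4c}{a+c}\,\eta=0 .$$

The solution regular at $y=0$ is ${}_2F_1(\frac32+\alpha,\frac32-\alpha;2;y)$, where $\alpha^2=\frac94-\frac{4c}{a+c}$. Its pole at $y=1$ determines $\kappa=\frac12p_1\dot\eta(+\infty)$. We obtain

$$e^{-S/\hbar}=\Big(\frac{2e^2}{(a+c)\rho^2}\Big)^{2r},\qquad \kappa=\frac{\lambda_1^2\rho}{2\,\Gamma(\frac32+\alpha)\Gamma(\frac32-\alpha)} . \tag{12}$$

There is an independent check at $c=a$. All $\binom{2r}{r}$ chains then have equal weight, and Stirling's formula reproduces (6) with (12).

The induced 1:1 coupling, by contrast, has magnitude $\epsilon^2c/F^2$. A pendulum built from it gives an exponent that diverges as $F\to0$, although $S$ stays finite.

## IV. Dynamical tunneling: phase space viewpoint

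The exact eigenfunctions also spread along the energy shell $D=0$, where denominators are small and resonances of all orders occur. Does that route change the splitting?

**Theorem 2.** *Fix $a>|c|$ and $0<s\le s'$, and let $\hbar^{s'}\le\epsilon\le\hbar^s$. Let $\rho$ lie in a compact subset of $(0,\infty)$ and $F$ in a bounded interval. For every sufficiently small $\delta>0$, the following holds as $\hbar\to0$, uniformly outside a set of $F$ of measure $O(\hbar^{\delta/2})$.*

*There is exactly one even eigenvalue $E_+$ and one odd eigenvalue $E_-$ within $\hbar^8/2$ of the torus energy $E_0$ defined below. Their difference $\Delta=E_--E_+$ satisfies*

$$|\Delta|\le(\epsilon\,\hbar^{-9\delta})^{2r}. \tag{13}$$

*On compact subsets of the direct sector,*

$$\Delta=2\Big(\frac\hbar{2\pi}\Big)^{3/2}\frac{\lambda_1\lambda_2}{\sqrt\kappa}\;\epsilon^{2r}e^{-S_\epsilon/\hbar}\,\big(1+o(1)\big). \tag{14}$$

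*Here $S_\epsilon+2\rho\log(1/\epsilon)$ is the action of the complex orbit of (1) joining the two tori, constructed in Sec. IV D. If $s>1/2$, then $S_\epsilon=S+o(\hbar)$, and so $\Delta=2\epsilon^{2r}\mathcal M\,(1+o(1))$.*

Throughout the proof we write

$$\gamma=\hbar^\delta,\qquad \zeta=\hbar^{\min(s,1)/2},\qquad \ell_0=\lceil\gamma^4/\hbar\rceil,\qquad t_0=\hbar\ell_0 .$$

Thus $\epsilon,\hbar\le\zeta^2$. In powers $\gamma^{\pm C}$ the exponent $C$ is independent of $\delta$. We take $\delta$ so small that each of the finitely many positive powers of $\zeta$ used below is smaller than all these powers of $\gamma$.

### A. Induced resonances and local waves

Identify $\psi$ with the series $\sum\psi(m)w^m$, and put $\partial=(w_1\partial_{w_1},w_2\partial_{w_2})$. Then $\hat H=D(\hbar\partial)-\epsilon V$, with $V=\sum_j(w_j+w_j^{-1})$. Define $Y$ and a submultiplicative norm by

$$e^Y=\gamma^3/\epsilon,\qquad \|G\|=\sum_k|G_k|e^{Y|k|}.$$

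Fix $M$ with $\gamma^M\le\hbar^9$. Let $\iota(y)$ be a smooth odd function equal to $1/y$ for $|y|\ge\gamma$, with $j$th derivative $O(\gamma^{-1-j})$. Put $\omega_k=k\cdot\nabla D(x)-\frac\hbar2k\cdot Ak$. Define Laurent polynomials recursively by

$$Q_1=V,\qquad Q_i=\tfrac12\sum_{j+l=i}\partial U_j\cdot A\,\partial U_l,\qquad (U_i)_k=\iota(\omega_k)(Q_i)_k . \tag{15}$$

The $Q_i$ generate the induced resonances. Set

$$U=\sum_{i\le M}\epsilon^iU_i,\qquad E(x)=D(x)-\sum_{i\le M}\epsilon^i(Q_i)_0,\qquad E_0=E(0),\qquad \varphi_m=w^me^{U/\hbar},$$

where $U$ in $\varphi_m$ is evaluated at $x=\hbar m$. The construction respects the reflection. Direct differentiation gives $(\hat H-E(x))\varphi_m=R_m\varphi_m$, with $R_m$ a Laurent polynomial.

By induction, $U_i$ has degree at most $i$ and real coefficients of size $O(\gamma^{1-2i})$. Each derivative with respect to $x$, $F$ or $\hbar$ costs a factor $1/\gamma$. Hence, uniformly in $x$,

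$$\|U\|\le C\gamma^2,\qquad \|\nabla_xU\|+\|\partial_\hbar U\|\le C\gamma,\qquad \|R_m\|\le C\gamma^3 . \tag{16}$$

Also $E(x)-D(x)$ and its first two derivatives are $O(\epsilon^2\gamma^{-4})$.

Call $m$ *nonresonant* if $|\omega_k|\ge\gamma$ for $0<|k|\le M$. In that case only terms of order greater than $M$ remain in $R_m$, and $\|R_m\|\le\hbar^9$.

### B. Level crossings

We impose three conditions on $F$.

- **(A)** $|\lambda\cdot k|\ge\gamma^{1/2}$ for $0<|k|\le M$.
- **(B)** $|E(\hbar m)-E_0|\ge\hbar^8$ for $m\ne0,\mathbf r$.
- **(C)** Let $\Pi$ be any lattice square on which $|u|\ge\gamma$, lying in a fixed large ball of the $x$ plane. The restriction of $\hat H$ to $\Pi$ has no eigenvalue within $\hbar^8$ of $E_0$.

Condition (A) excludes measure $O(\gamma^{1/2})$, because $\lambda\cdot k=\frac12(a+c)\rho(k_1+k_2)+F(k_1-k_2)$.

For (B), only $O(\hbar^{-2})$ sites matter, and by symmetry we may assume $t\le\rho$. We have

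$$E(x)-E_0=D(x)+o(|x|),\qquad \partial_F\big(E(x)-E_0\big)=u+o(|x|).$$

If $|u|/|x|$ is below a small constant, then (2) gives $|D|\ge|x|/C$, and (B) holds. Otherwise the derivative has fixed sign and modulus at least $\hbar/C$. So (B) excludes measure $O(\hbar^5)$.

For (C), note that $\partial_F\hat H=u$ has one sign on $\Pi$. Each eigenvalue of the restriction therefore moves monotonically with speed at least $\gamma$, whereas $\partial_FE_0=o(\gamma)$. There are $O(\hbar^{-3})$ squares, each with $O(\hbar^{-2})$ eigenvalues. So (C) excludes measure $O(\hbar^3/\gamma)$.

### C. Multiple resonances: decay along the energy shell

Let $\psi$ be a real eigenfunction of definite parity, with eigenvalue $|E-E_0|\le\hbar^8/2$. Define

$$B(m,k)=\langle w^k\varphi_m,\psi\rangle,\qquad b(m)=\sup_k|B(m,k)|e^{-Y|k|}.$$

The function $b$ is bounded, and $|\langle G\varphi_m,\psi\rangle|\le\|G\|\,b(m)$ for every series $G$.

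For $k\ne0$, choose a unit lattice vector $e$ with $|k-e|=|k|-1$. By (16), $w^k\varphi_m=w^{k-e}G\varphi_{m+e}$ with $\|G\|\le e^{C\gamma}$. Consequently

$$b(m)\le\max\Big\{|B(m,0)|,\;e^{1-Y}\max_{|e|=1}b(m+e)\Big\}. \tag{17}$$

Multiplying by $e^{\pm U/\hbar}$ also gives

$$|\psi(m)|\le e^{C\gamma^2/\hbar}b(m),\qquad b(m)\le e^{C\gamma^2/\hbar}\sup_{m'}|\psi(m')|e^{-Y|m-m'|}. \tag{18}$$

Call a site $m\neq0,\mathbf r$ *good* if it is nonresonant or if $|D|\ge\gamma^2$, and *bad* otherwise. We have

$$(E-E(x))B(m,0)=\langle R_m\varphi_m,\psi\rangle .$$

By (B) and the bounds on $R_m$, this gives $|B(m,0)|\le b(m)/2$ at good sites. There the first alternative in (17) can be dropped.

The shell is an ellipse. Let $\mathcal Z$ be the finite set of its points where $k\cdot\nabla D=0$ for some $0<|k|\le M$. Bad sites lie within $C\gamma$ of $\mathcal Z$ in the $x$ plane. By (A), $\mathcal Z$ is at distance at least $\gamma^{1/2}/C$ from the doublet. By (2), $|u|\ge\gamma^{1/2}/C$ on $\mathcal Z$.

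Surround each point of $\mathcal Z$ by a lattice square $\Pi$ of half side $n_*=\lfloor\gamma^{3/4}/\hbar\rfloor$. These squares are disjoint, and (C) applies to them.

Let $d(m)$ be the lattice distance to $\{0,\mathbf r\}$. For $\ell\le r$ it equals $|m|$. Let $d'$ be the same distance when bonds meeting one of the squares have length zero. A path must travel $\gamma^{1/2}/(C\hbar)$ to reach a square, and it can save at most $Cn_*$ in total. Hence $d\le(1+C\gamma^{1/4})d'$.

For finite $L$ put

$$\beta(m)=b(m)e^{(Y-2)\min(d'(m),L)},\qquad \beta_*=\sup\beta .$$

At a good site, (17) gives $\beta(m)\le e^{-1}\max_e\beta(m+e)$. Iterating, we get $\beta\le e^{-n_*/3}\beta_*$ on the outer boundary of each square.

At a bad site $m\in\Pi$, use the second inequality in (18). For $m'\in\Pi$, condition (C) bounds $|\psi(m')|$ by $\hbar^{-9}$ times the maximum of $|\psi|$ on the outer boundary. The weight is constant on $\Pi$ and that boundary. For $m'\notin\Pi$, the change of weight leaves a factor $e^{-2|m-m'|}\le e^{-n_*}$. Together with the first inequality in (18), this gives

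$$\beta(m)\le\hbar^{-9}e^{C\gamma^2/\hbar-n_*/3}\beta_*\le\beta_*/2 .$$

The supremum is thus attained at $0$ and $\mathbf r$, and (17) shows that it equals $|B(0,0)|$. Normalize $B(0,0)=1$ and let $L\to\infty$. Since $Y\gamma^{1/4}\to0$, we obtain $b(m)\le e^{-(Y-3)d(m)}$. Changing the base point once more with (16) gives

$$|B(m,k)|\le e^{|k|-(Y-3)d(m+k)} . \tag{19}$$

We need two consequences of (19).

**A global bound.** Write $\psi(m)=\sum_k(e^{-U/\hbar})_kB(m,k)$. Replace $Y-3$ in (19) by the smaller number $Y_0=\log(t_0^2/\epsilon)$. With $Y_0+1$ in place of $Y$, the norm of $U$ is $O(t_0^2/\gamma)$, which is at most $t_0$. Therefore

$$|\psi(m)|\le e^{\ell_0}\,(\epsilon/t_0^2)^{d(m)} . \tag{20}$$

**The wave near the torus.** Let $\mathcal U$ be $U$ at $x=0$ with $\hbar$ set to zero in $\omega_k$. By (A), it is the truncated classical generating function of the torus. It is odd under $w\mapsto1/w$, so $|e^{\mathcal U/\hbar}|=1$ on the real torus. By (16),

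$$1/\varphi_0(1/w)=e^{\mathcal U/\hbar}(1+O(\gamma)).$$

Now $\psi(w)\varphi_0(1/w)=\sum_kB(0,k)w^k$. Split this sum at $k_1+k_2=r$, and put $z=\epsilon w$. By (19), $\psi=\psi_{\rm near}+\psi_{\rm far}$, where

$$\psi_{\rm near}=e^{\mathcal U/\hbar}\big(1+O(\gamma^{1/2})\big)\quad\text{for }\ \epsilon^2\gamma^{-7/2}\le|z_j|\le\gamma^{7/2}, \tag{21}$$

$$|\psi_{\rm far}(m)|\le e^{3r-Yr/2}\quad\text{for }\ |m|\le r/2 . \tag{22}$$

For (22), use $|B(0,k)|\le e^{2r}$ and $|k-m|\ge r/2$.

The coefficients of $e^{\mathcal U/\hbar}$ are at most $e^{C\gamma^2/\hbar-Y|m|}$. By (20)–(22), the restriction of $\psi$ to $\ell\le r$ is therefore $e^{\mathcal U/\hbar}+o(1)$ in $\ell^2$. Two such eigenfunctions of the same parity cannot be orthogonal. Conversely, $\varphi_0\pm\varphi_{\mathbf r}$ are quasimodes with error $O(\hbar^9)$. This proves the existence and uniqueness of $E_\pm$.

Summing $\psi_+\hat H\psi_--\psi_-\hat H\psi_+$ over $\ell<r$ gives the lattice form of Herring's identity [17]:

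$$\Delta\,(1+o(1))=\epsilon\sum_{\ell=r}\psi_+(m)\sum_j\psi_-(m-e_j). \tag{23}$$

Inserting (20) proves (13).

### D. The complex torus

From now on assume (3). Choose a small constant $\nu>0$ such that $t/C\le D\le Ct$ on the cone

$$x_j\ge-\nu t,\qquad 0\le t\le\rho,$$

and on the triangle $X=\{x\ge0,\ t\le(1+3\nu)\rho\}$. This is possible because $D$ is concave. Sections III A and III B apply on $X$. Put $\mu=t_0^{K+1}$, where the large constant $K$ is fixed in Sec. IV E independently of $\delta$.

Each term of $\mathcal U$ is a product of factors $z_j$ and $\epsilon^2/z_j$. Let $\mathcal U^+$ collect the terms with no factor of the second kind. On the domain in (21), the other terms and their logarithmic derivatives are $O(\epsilon^2/(\gamma\min|z_j|))$.

The polynomial $\mathcal U^+$ solves $D(\partial\mathcal U^+)=z_1+z_2$ through order $M$. The Legendre transform of $W$,

$$x\cdot\log z-W=t+g-x\cdot\nabla g,\qquad z=P(x),$$

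is smooth in $z$ and solves this equation exactly. The divisors $\lambda\cdot k$ are positive, so the equation determines the Taylor coefficients. Hence $\mathcal U^+$ is the Taylor polynomial of this transform.

Let $E_{\rm cl}$ be $E_0$ with $\hbar$ set to zero in $\omega_k$. Continue the torus by solving the full Hamilton–Jacobi equation of (1),

$$D(x)-E_{\rm cl}=\sum_j\big(p_j+\epsilon^2/p_j\big),\qquad p_j=e^{\partial_jW_\epsilon}. \tag{24}$$

The data on $t=t_0$ are $W_\epsilon=x\cdot\log z-\mathcal U(z)$, where $x=\partial\mathcal U(z)$. We take the branch close to $W$. The solution exists for $t_0\le t\le\rho+\hbar$ and $x_j\ge\mu/2$, and there

$$\Theta=W_\epsilon-W\quad\text{satisfies}\quad |\Theta|_{C^2}\le\zeta^4\gamma^{-C}. \tag{25}$$

Indeed, the unperturbed characteristics from this region reach $t=t_0$ in time $O(\log(1/\gamma))$, and along them $x_j\ge\gamma^C$. The initial data and the vector field differ from the unperturbed ones by $\zeta^4\gamma^{-C}$, together with their derivatives. Gronwall's inequality multiplies this difference by at most $\gamma^{-C}$. The same kind of factor bounds the inverse of the unperturbed characteristic map, so no caustic is created.

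Define

$$S_\epsilon=2\min_{t=\rho}W_\epsilon .$$

By Theorem 1 and (25), the minimum is unique and nondegenerate. At the minimum $p_1=p_2$, which says that the continued torus meets its mirror image along a complex orbit. For $s>1/2$, (25) gives $S_\epsilon=S+o(\hbar)$.

We now match $\chi=\epsilon^{-\ell}\psi$ to this solution on the layer $\ell=\ell_0$. Put

$$n_\zeta=\lceil\zeta/\hbar\rceil,\qquad m^+_j=\max(m_j,n_\zeta),\qquad q=|m^+-m| .$$

For $0<z_j\le Ct_0$ and $|\vartheta_j|\le\pi$,

$$\operatorname{Re}\mathcal U^+(ze^{i\vartheta})\le\mathcal U^+(z)-C^{-1}\sum_jz_j\vartheta_j^2 .$$

The linear terms $z_j/\lambda_j$ give this bound, and the higher monomials change it by only $O(t_0)\sum z_j\vartheta_j^2$.

Apply Cauchy's estimate to (21) on the torus $|z_j|=P_j(\hbar m^+)$. For a constant $C_1\ge1$, and for all sites of the layer inside the cone, (9) gives

$$|\chi(m)|\le e^{\zeta/\hbar}f(m^+)(C_1\zeta)^q . \tag{26}$$

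The term (22) is negligible here, because $\ell_0\log(1/\epsilon)=o(r)$.

If $x_j\ge\mu/2$ for both $j$, use instead the radii defined by $\partial\mathcal U(z)=x$. The same bound on the real part holds for $\mathcal U$. The Hessian in $\vartheta$ is $-\operatorname{diag}(x_j)(1+o(1))$ as a quadratic form. The Gaussian integral and (9) then give

$$\chi(m)=f_\epsilon(m)\,(1+o(1)),\qquad f_\epsilon=f\,e^{-\Theta/\hbar}. \tag{27}$$

### E. Crossing the barrier

On the line $\ell=r$, within the cone, redefine

$$\chi(m)=\sum_j\chi(m-e_j)/(D-E).$$

Parity gives $\psi_+=2\epsilon^r\chi_+$ and $\psi_-=0$ on this line. For $\ell_0<\ell\le r$ in the cone we then have

$$(D-E)\chi(m)=\sum_j\chi(m-e_j)+\sigma_\ell\,\epsilon^2\sum_j\chi(m+e_j). \tag{28}$$

Here $\sigma_\ell=1$ for $\ell\le r-2$, $\sigma_{r-1}\in\{0,2\}$, and $\sigma_r=0$. All coefficients are nonnegative. We use the maximum principle twice.

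**A rough bound.** Put $n'=\zeta^{1/2}/\hbar$ and

$$\Psi(m)=f(m^+)(C_1\zeta)^q(\ell/\ell_0)^{K(q+n')} .$$

Insert $\Psi$ in (28) and divide by $\Psi(m)$. For large $K$, the terms $\Psi(m-e_j)$ with $m_j>n_\zeta$ contribute at most

$$D(\hbar m^+)\,e^{-K(q+n')/\ell}\le D(x)\,(1+Cq/\ell)\,e^{-K(q+n')/\ell}\le D(x)-\zeta^{1/2}/C .$$

All the other terms, and $E$, are $O(\zeta\gamma^{-C})$. So $\Psi$ is a strict supersolution, and $|\chi|/\Psi$ is largest on the boundary of the domain.

On the inner layer, (26) applies. Just outside the sides of the cone, one coordinate equals $-m^-$, with $m^-\ge\nu\ell$. There (20) gives

$$|\chi|\le e^{\ell_0}t_0^{-6\ell}\epsilon^{2m^-},\qquad\text{while}\qquad \Psi\ge C^{-\ell}\zeta^{2m^-}.$$

Since $\epsilon^2\le\zeta^4$, it follows that $|\chi|\le\Psi$ at those sites. Throughout the domain we therefore have

$$|\chi(m)|\le e^{\zeta^{1/3}/\hbar}f(m^+)\,(\zeta\gamma^{-C})^q . \tag{29}$$

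**A sharp bound.** Restrict to the core $x_1,x_2>\mu$, and put $\varrho=\chi/f_\epsilon$. Equation (28) becomes

$$\varrho(m)=\sum_{|e|=1}\pi_e\,\varrho(m+e),\qquad 0\le\pi_{-e_j}\le Cm_j/\ell,\qquad 0\le\pi_{e_j}\le\zeta^3 .$$

We need the sum of the weights. The ratios $f(m-e_j)/f(m)=P_j(1+O(\hbar))$ sum exactly to $D$. With $p_j$ as in (24), the bound (25) gives

$$\sum_j\frac{f_\epsilon(m-e_j)+\epsilon^2f_\epsilon(m+e_j)}{f_\epsilon(m)}=\sum_j\big(p_j+\epsilon^2/p_j\big)+O(\hbar\zeta^3).$$

Also $E-E_{\rm cl}=O(\hbar\zeta^3)$. Hence $\sum\pi_e-1$ is $O(\hbar\zeta^2)$ for $\ell\le r-2$, and it is $O(\zeta^2)$ on the last two layers.

Let $\varepsilon_1=o(1)$ bound the error in (27), and put $\eta_\ell=(\ell_0/\ell)^K$. Consider

$$Z=\varepsilon_1+\hbar\zeta\ell+\zeta2^{\ell-r}+\sum_je^{2\mu/\hbar-\eta_\ell m_j}.$$

Averaging with the weights $\pi_e$ lowers the sum of the first three terms by at least $\frac13(\hbar\zeta+\zeta2^{\ell-r})$. This exceeds $|\sum\pi_e-1|$.

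For the last terms, use $\eta_{\ell-1}-\eta_\ell\ge K\eta_\ell/\ell$ and $\pi_{-e_j}\le Cm_j/\ell$. Averaging multiplies the $j$th term by at most

$$e^{-(K-4C)\eta_\ell m_j/\ell}+O(\zeta^2).$$

Fix $K>4C+1$, large enough also for the rough bound. Since $\eta_\ell m_j/\ell$ is bounded below by a fixed power of $\gamma$, this factor is less than one. Thus

$$Z>\sum_e\pi_eZ(m+e)+\Big|\sum_e\pi_e-1\Big| .$$

On the inner layer, $|\varrho-1|\le Z$ by (27). On the sides of the core, (25) and (29) give $|\varrho-1|\le e^{\mu/\hbar}\le Z$. The maximum principle gives $|\varrho-1|\le Z$ throughout the core.

Fix $x_*>0$ smaller than half of each coordinate of the minimum of $W$ on $t=\rho$. On the line $\ell=r$, where $x_j\ge x_*$, we have $\eta_rm_j\ge3\mu/\hbar$. So $Z=o(1)$ there, and $\chi_\pm=f_\epsilon(1+o(1))$.

**The splitting.** The part of (23) inside the cone equals

$$2\epsilon^{2r}\sum_{\ell=r}(D-E_-)\chi_+\chi_- .$$

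The sites with $x_1,x_2\ge x_*$ contribute $2\epsilon^{2r}\sum Df^2e^{-2\Theta/\hbar}\,(1+o(1))$. By symmetry $\tilde f=f$ on this line, so this is the sum (10) with its phase perturbed by $2\Theta$. By (25), Laplace's method gives the prefactor of (6) and the exponent $S_\epsilon$. This is the right side of (14).

At the other sites of the cone use (29). The factor $(\zeta\gamma^{-C})^q$ absorbs the factor $C^q$ needed to move $m^+$ back onto the line. These sites therefore contribute at most $\epsilon^{2r}e^{-(S+1/C)/\hbar}$.

Outside the cone, $|m|\ge(1+2\nu)r$. By (20), the contribution is at most $\epsilon^{2r}(\epsilon^{4\nu}\gamma^{-C})^r$. Both remainders are negligible, and Theorem 2 follows. ∎

## V. Conclusions

The equivalence of superexchange and WKB does not require integrability. Under the sign conditions of Theorem 1 it holds for any number of modes, prefactor included. The classical object that carries the tunneling is one complex orbit on which all the primary resonances act together.

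For the model (1), the same orbit, corrected for backward steps, gives the exact splitting in Wilkinson's form. A resonance generated at order $i$ has a typical width $\epsilon^{i/2}$. For $\epsilon=\hbar^s$ this exceeds $\hbar$ whenever $i<2/s$. Theorem 2 thus covers regimes in which a long hierarchy of islands is resolved. In the direct sector, routes through the islands on the energy shell are nevertheless negligible outside a small set of detunings.

The case $\epsilon\propto\hbar^2$ with $\hbar=1/r$ describes a fixed Hamiltonian, with arbitrary coupling strength, at high excitation. There Theorem 2 is a nonseparable two-dimensional counterpart of the Mathieu gap formula. The known first correction to that formula [6] has relative size $\epsilon^2/\hbar$. This suggests that the threshold $s=1/2$ for minimal chains cannot be lowered, although we have not proved it.

Three limitations remain. The exact splitting has been obtained with frozen resonant amplitudes. The coupling must vanish as some power of $\hbar$, so fixed coupling with $\hbar\to0$ is not covered. Finally, the direct sector requires $\alpha_{12}>0$, whereas the water parameters of Ref. [1] have $\alpha_{12}<0$. For that sign we have proved only the bound (13). The minimal chains then cross the energy shell, and their semiclassical evaluation remains open.

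## References

1. S. Keshavamurthy, "On dynamical tunneling and classical resonances," J. Chem. Phys. **122**, 114109 (2005); arXiv:0707.4274.
2. R. T. Lawton and M. S. Child, Mol. Phys. **37**, 1799 (1979).
3. M. J. Davis and E. J. Heller, J. Chem. Phys. **75**, 246 (1981).
4. E. L. Sibert, W. P. Reinhardt and J. T. Hynes, J. Chem. Phys. **77**, 3583 (1982); A. M. Ozorio de Almeida, J. Phys. Chem. **88**, 6139 (1984).
5. A. A. Stuchebrukhov and R. A. Marcus, J. Chem. Phys. **98**, 8443 (1993).
6. E. M. Harrell, in *Contributions to Analysis and Geometry* (Johns Hopkins, 1981), p. 139; J. Avron and B. Simon, Ann. Phys. **134**, 76 (1981); B. Anahtarci and P. Djakov, arXiv:1202.4623; B. Anahtarci, arXiv:2610.12751.
7. O. Brodier, P. Schlagheck and D. Ullmo, Phys. Rev. Lett. **87**, 064101 (2001); Ann. Phys. **300**, 88 (2002).
8. M. Wilkinson, Physica D **21**, 341 (1986).
9. J. M. Greene and I. C. Percival, Physica D **3**, 530 (1981); S. C. Creagh, in *Tunneling in Complex Systems*, edited by S. Tomsovic (World Scientific, 1998).
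10. J. Le Deunff, A. Mouchet and P. Schlagheck, arXiv:1306.6600.
11. A. Shudo, "Chaos and quantum tunneling," arXiv:2604.12926.
12. B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984); M. Rouleux, arXiv:math-ph/0306025; A. Anikin and M. Rouleux, arXiv:1407.5292.
13. G. Popov, Ann. Henri Poincaré **1**, 249 (2000); S. Gomes and A. Hassell, arXiv:1811.11346.
14. J. Feldman, H. Knörrer and E. Trubowitz, Invent. Math. **100**, 259 (1990).
15. J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).
16. V. V. Kozlov and D. V. Treshchev, Math. USSR-Sb. **63**, 121 (1989); T. Combot, Regul. Chaotic Dyn. **22**, 386 (2017).
17. C. Herring, Rev. Mod. Phys. **34**, 631 (1962).
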